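\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Chi}{\mathsf{Chi}}
\DeclareMathOperator{\Des}{\mathsf{Des}}
\DeclareMathOperator{\pa}{\mathsf{par}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\rt}{\mathsf{root}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathscr T}
\newcommand{\EV}{\mathscr E_V}
\newcommand{\Dom}{\mathscr D}
\newcommand{\PP}{\mathscr P}
\newcommand{\GG}{\mathscr G}
\newcommand{\K}{\mathcal K}
\newcommand{\dd}{\mathrm d}
\newcommand{\is}[2]{\langle #1,#2\rangle}

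\begin{document}

\title[Subnormal weighted shifts on directed trees]
{A characterization of unbounded subnormal weighted shifts on directed trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subnormality of an arbitrary densely defined weighted shift on a directed
tree is characterized in terms of its weights. Neither determinacy of moment
sequences nor density of the domains of powers is assumed. The consistency
condition, which is the standard sufficient condition for subnormality of
unbounded weighted shifts and composition operators, is shown not to be
necessary. The trees on which the earlier criteria are exact are determined:
the Stieltjes moment condition, the consistency condition and the
Halmos--Bram condition characterize subnormality precisely on the trees of
branching index $0$, at most $1$ and at most $2$, respectively.
\end{abstract}

\maketitle
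\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
This paper decides which weighted shifts on directed trees, bounded or not,
have normal extensions. These operators were introduced by Jab{\l}o\'nski,
Jung and Stochel \cite{JJS}. The shift $S$ with weights $\{\lambda_v\}$ on a
directed tree $\T$ with vertex set $V$ acts on the standard basis of
$\ell^2(V)$ by $Se_u=\sum_{v\in\Chi(u)}\lambda_ve_v$, where $\Chi(u)$ is the
set of children of $u$. By \cite[Theorem 6.1.3]{JJS}, a \emph{bounded} $S$ is
subnormal if and only if it satisfies the following condition of Lambert
type:
\begin{equation}\tag{L}\label{L}
e_u\in\Dom^\infty(S)\text{ and }\{\|S^ne_u\|^2\}_{n=0}^\infty
\text{ is a Stieltjes moment sequence},\quad u\in V.
\end{equation}

For unbounded operators \eqref{L} is still sufficient on the trees $\Z_+$ and
$\Z$ (cf.\ \cite[Theorems 4 and 5]{SS2}). On a tree whose only branching
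vertex has infinitely many children it does not even imply hyponormality
(cf.\ \cite{JJS2}; see \cite{BJJS4,BJJS6} for locally finite graphs with a
circuit). Budzy\'nski, Jab{\l}o\'nski, Jung and Stochel replaced \eqref{L} by
the \emph{consistency condition}, which asks for Borel probability measures
$\{\mu_u\}_{u\in V}$ on $\R_+$ such that
\begin{equation}\tag{CC}\label{CC}
\sum_{v\in\Chi(u)}|\lambda_v|^2\mu_v(\sigma)=\int_\sigma t\,\dd\mu_u(t),
\quad u\in V,\ \sigma\subseteq\R_+\text{ Borel}.
\end{equation}
This condition implies subnormality (see \cite{BJJS1} for shifts with a dense
set of $C^\infty$-vectors, and \cite{BDJS,BJJS3,BJJS5} for densely defined
shifts, composition operators and weighted composition operators). The
converse was proved under determinacy assumptions in \cite{BJJS1,BJJS2}. As
far as we know, it has remained undecided whether \eqref{CC} is always
necessary, and no characterization in terms of weights has been available for
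general densely defined shifts. A third natural candidate is the Halmos--Bram
condition (cf.\ \cite{Bram,SS1})
\begin{equation}\tag{HB}\label{HB}
\EV\subseteq\Dom^\infty(S)\text{ and }
\sum_{i,j=0}^n\is{S^jf_i}{S^if_j}\ge0,\quad f_0,\dots,f_n\in\EV,\ n\in\Z_+,
\end{equation}
where $\EV$ is the linear span of $\{e_u\}_{u\in V}$. It is known that
positivity of this kind is insufficient for general unbounded operators.

In Section \ref{general} we characterize subnormality assuming only that $S$
is densely defined (cf.\ Theorem \ref{main}). The tree determines a cone of
nonnegative matrix Laurent polynomials in one real variable, and the weights
determine a linear functional. The shift is subnormal exactly when the
functional is nonnegative on the cone. An equivalent requirement is an
operator-valued version of \eqref{CC}, in which distinct vertices of one
generation may be correlated. The latter is a variant of the descriptions of
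subnormality by semispectral measures due to Bishop, Foia\c{s} and Embry
\cite{Bis,Foi,Emb}. The polynomial condition is patterned on the
Riesz--Haviland theorem and its operator counterparts in \cite{SS2,CSS}, which
involve polynomials in $z$ and $\bar z$ and require an invariant domain.

The rest of the paper determines when the three simpler conditions can be used
instead. The answer depends only on the branching index $k_\T$. It equals $0$
if $\T$ does not branch, $1$ if only the root branches, and is at most $2$ if
only the root and its children may branch. For leafless trees and nonzero
weights we prove the following (cf.\ Theorem \ref{class}):
\begin{align*}
&\text{\eqref{L} implies subnormality for all shifts on $\T$}
&&\iff\quad k_\T=0,\\
&\text{subnormality implies \eqref{CC} for all shifts on $\T$}
&&\iff\quad k_\T\le1,\\
&\text{\eqref{HB} implies subnormality for all shifts on $\T$}
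&&\iff\quad k_\T\le2.
\end{align*}
In particular, \eqref{CC} is not necessary for subnormality, either for
weighted shifts or for composition operators (cf.\ Corollary \ref{comp}). The
positive results are proved in Section \ref{small}, where the general
criterion is reduced to three explicit matrices for $k_\T\le2$ and to moment
conditions and one inequality for $k_\T\le1$. The counterexamples occupy
Section \ref{limits}. In each of them we prescribe finitely many weights on a
tree with two branches, complete them by a compactness argument, and move the
result to the given tree.

We write $\Z_+$ and $\R_+$ for the nonnegative integers and reals. The domain
of an operator $A$ is $\Dom(A)$, and $\Dom^\infty(A)=\bigcap_n\Dom(A^n)$.

\numberwithin{equation}{subsection}

\section{Prerequisites}
\subsection{Directed trees}
Our terminology is that of \cite[Section 2.1]{JJS}. Thus $\pa(v)$ is the
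parent of $v$, $\Chi^n(u)=\{v\colon\pa^n(v)=u\}$ and
$\Des(u)=\bigcup_{n\ge0}\Chi^n(u)$. A vertex is \emph{branching} if it has at
least two children. We put $k_\T=0$ if there is no such vertex, and otherwise
\[
k_\T=1+\sup\{n\in\Z_+\colon \pa^n(u)\text{ exists for some branching vertex }u\}.
\]
For rooted trees this is the branching index of Chavan and Trivedi \cite{CT}.
With our convention, a rootless tree with a branching vertex has
$k_\T=\infty$.

Every finite set of vertices lies in some $\Des(u)$ (cf.\
\cite[Proposition 2.1.4]{JJS}). Hence there is a function $g\colon V\to\Z$,
unique up to an additive constant, with $g(v)=g(\pa(v))+1$. The sets
$G_n=g^{-1}(\{n\})$ are the \emph{generations}.

Let $\T$ be leafless. A \emph{branch} is a set of vertices that contains
exactly one member of each nonempty generation and is closed under taking
parents. Each vertex lies on a branch. Let $\Omega$ be the set of all
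branches, $\Omega_u$ the set of those containing $u$, and $\chi_u$ the
characteristic function of $\Omega_u$. We shall use the following spaces of
complex functions on $\Omega$:
\[
X_n=\operatorname{lin}\{\chi_u\colon u\in G_n\},\qquad
D_n=X_{n-1}+X_n,\qquad W=\sum_{n\in\Z}X_n .
\]
If every vertex has finitely many children, then $D_n=X_n$.

\begin{lem}\label{rel}
Let $\T$ be a leafless directed tree.
\begin{enumerate}
\item[(i)] If vectors $\{y_u\}_{u\in V}$ satisfy $y_u=\sum_{v\in\Chi(u)}y_v$
whenever $\Chi(u)$ is finite, then $\chi_u\mapsto y_u$ extends to a linear map
on $W$.
\item[(ii)] $\big(\sum_{j\le n}X_j\big)\cap\big(\sum_{j\ge n}X_j\big)=X_n$ for
all $n\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a finite relation $\sum_uc_u\chi_u=0$ with $c\ne0$, and let $G_r$ be
the first generation meeting the support of $c$. If $u\in G_r$ and $c_u\neq0$,
then $\Chi(u)$ is finite. Otherwise $c$ would vanish on $\Des(v)$ for some
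$v\in\Chi(u)$, and evaluation at a branch through $v$ would give $c_u=0$.
Replace every such $\chi_u$ by $\sum_{v\in\Chi(u)}\chi_v$. This moves the
terms from $G_r$ to $G_{r+1}$ and does not change $\sum_uc_uy_u$. After
finitely many steps the relation involves one generation only, and so all its
coefficients vanish. This proves (i). For (ii), apply the same steps to the
difference of two representations of a member of the intersection, as long as
$r<n$. Only the first representation is altered, and it ends up in $X_n$.
\end{proof}

\subsection{Weighted shifts}
A densely defined operator is \emph{subnormal} if it has a normal extension in
a possibly larger Hilbert space. Such an operator $A$ is hyponormal, that is,
$\Dom(A)\subseteq\Dom(A^*)$ and $\|A^*f\|\le\|Af\|$ on $\Dom(A)$.

The weighted shift $S$ is given by $(Sf)(v)=\lambda_vf(\pa(v))$ and
$(Sf)(\rt)=0$ on its maximal domain in $\ell^2(V)$. It is closed. If it is
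densely defined, then $\EV$ is a core for $S$, and
$S^*e_v=\bar\lambda_ve_{\pa(v)}$ for $v\ne\rt$ (cf.\
\cite[Propositions 3.1.2, 3.1.3 and 3.4.1]{JJS}).

Deleting the edges $(\pa(v),v)$ with $\lambda_v=0$ splits a densely defined
$S$ into an orthogonal sum of shifts with nonzero weights. It is subnormal if
and only if all the summands are. A summand on a single vertex is the zero
operator. Any other summand whose tree has a leaf $v$ is not hyponormal,
because $Se_v=0\ne S^*e_v$. Finally, passing to the moduli of the weights is a
unitary equivalence (cf.\ \cite[Theorem 3.2.1]{JJS}). So nothing is lost if we
assume from now on that
\begin{equation}\label{SA}
\text{$\T$ is leafless, the weights are positive, and $S$ is densely defined.}
\end{equation}
Then $V$ is countable (cf.\ \cite[Proposition 3.1.10]{JJS}).

Fix $m\colon V\to(0,\infty)$ with $m(v)=\lambda_v^2m(\pa(v))$; it is unique up
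to a constant factor. Conversely, any positive $m$ which is summable over each
$\Chi(u)$ defines a shift satisfying \eqref{SA}. The vectors
$x_u=\sqrt{m(u)}\,e_u$ satisfy
\begin{equation}\label{Sx}
Sx_u=\sum_{v\in\Chi(u)}x_v,\qquad
S^*x_v=\frac{m(v)}{m(\pa(v))}\,x_{\pa(v)}.
\end{equation}
Moreover, $x_u\in\Dom^\infty(S)$ if and only if $m$ is summable over each
$\Chi^n(u)$, and then $S^nx_u=\sum_{v\in\Chi^n(u)}x_v$.

If a function $f$ on $\Omega$ takes a constant value $f(v)$ on $\Omega_v$ for
each $v\in G_n$, we write
\[
I_n(f)=\sum_{v\in G_n}m(v)f(v),
\]
provided that the series converges absolutely. Define
$\iota_n\colon D_n\to\ell^2(G_n)$ by $\iota_nf=\sum_{v\in G_n}f(v)x_v$. Then
\begin{equation}\label{iota}
\iota_n\chi_u=x_u,\quad\iota_{n+1}\chi_u=Sx_u\quad(u\in G_n),\qquad
\is{\iota_nf}{\iota_nh}=I_n(f\bar h)\quad(f,h\in D_n).
\end{equation}

For $d\in\Z$ we consider the matrix
\begin{equation}\label{Hd}
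H_d(u,v)=I_{g(u)+g(v)-d}(\chi_u\chi_v),\qquad g(u),g(v)\ge d,
\end{equation}
whenever its entries are finite. If $v\in\Des(u)$, then $H_d(u,v)$ is the sum
of $m$ over $\Chi^{g(u)-d}(v)$. If neither vertex descends from the other,
then $H_d(u,v)=0$. Suppose that $\EV\subseteq\Dom^\infty(S)$. Then
$H_d(u,v)=\is{S^{g(v)-d}x_u}{S^{g(u)-d}x_v}$. Split each $f_i$ in \eqref{HB}
into its components in $\ell^2(G_{d+i})$, $d\in\Z$. Components with different
$d$ do not interact, and therefore
\begin{equation}\label{HBH}
\text{\eqref{HB} holds if and only if every $H_d$ is positive semidefinite.}
\end{equation}

We shall also use the Stieltjes theorem: $\{s_n\}_{n=0}^\infty$ is a Stieltjes
moment sequence if and only if the Hankel matrices $[s_{i+j}]$ and
$[s_{i+j+1}]$ are positive semidefinite.

\subsection{Matrix polynomials}
For $f\in W$ let $[f]$ be the kernel
$(\beta,\beta')\mapsto f(\beta)\overline{f(\beta')}$ on $\Omega$. For a
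subspace $Y$ of $W$ let $[Y]$ be the real linear span of
$\{[f]\colon f\in Y\}$. On a finite-dimensional $Y$ every linear functional is
a finite linear combination of point evaluations. A choice of basis therefore
identifies $[Y]$ with the Hermitian matrices, in such a way that positive
semidefinite kernels correspond to positive semidefinite matrices. For the
same reason, each linear functional $\ell$ on $W$ induces a real-linear
functional $\hat\ell$ on $[W]$ with $\hat\ell([f])=|\ell(f)|^2$, and $K\in[W]$
is positive semidefinite if and only if $\hat\ell(K)\ge0$ for all $\ell$.
Summing over an orthonormal basis, we see that for every linear map $J$ from
$W$ to a Hilbert space and real $\varepsilon_j$,
\begin{equation}\label{pos}
\sum_j\varepsilon_j[f_j]\text{ is positive semidefinite}
\implies\sum_j\varepsilon_j\|Jf_j\|^2\ge0 .
\end{equation}
A Laurent polynomial $P$ with coefficients in $[W]$ is called
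\emph{nonnegative} if $P(t)$ is positive semidefinite for all $t>0$.

A matrix polynomial which is positive semidefinite on $\R$ has the form
$M(s)M(s)^*$ with a matrix polynomial $M$ (cf.\ \cite{Jak,RR}). The next lemma
shows that such a factorization respects constraints on the two lowest
coefficients.

\begin{lem}\label{sos}
Let $Y_0\subseteq Y_1$ be subspaces of $W$, and let $P=\sum_{n\ge0}t^nP_n$ be
nonnegative, with $P_0\in[Y_0]$ and $P_1\in[Y_1]$. Then $P$ is a finite sum of
terms $t^{-d}[Q(t)]$, where $d\in\{0,1,2\}$ and $Q=\sum_{n\ge d}t^nq_n$ is a
polynomial with coefficients in $W$ such that $q_0\in Y_0$ and $q_1\in Y_1$
whenever these occur.
\end{lem}

\begin{proof}
We may pass to finite-dimensional spaces and treat $P$ as a matrix polynomial.
Write $P(s^2)=M(s)M(s)^*$ and $M(s)=A(s^2)+sB(s^2)$. Averaging over $\pm s$
gives $P(t)=A(t)A(t)^*+tB(t)B(t)^*$. If $A_n$ and $B_n$ are the coefficients
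of $A$ and $B$, then
\[
P_0=A_0A_0^*,\qquad P_1=A_0A_1^*+A_1A_0^*+B_0B_0^* .
\]
Hence the range of $A_0$ lies in $Y_0$. Let $\pi$ be the orthogonal projection
onto $Y_1^\perp$. From $\pi P_1\pi=0$ we get $\pi B_0=0$, and then $\pi P_1=0$
yields $\pi A_1A_0^*=0$. Thus $A_1$ maps $(\ker A_0)^\perp$ into $Y_1$. Let
$\xi$ run through the union of orthonormal bases of $(\ker A_0)^\perp$ and
$\ker A_0$. Then $P=\sum_\xi([A\xi]+t[B\xi])$. If $\xi\perp\ker A_0$, the term
$[A\xi]$ has the required form with $d=0$. If $\xi\in\ker A_0$, then
$[A\xi]=t^{-2}[tA\xi]$ has it with $d=2$. Lastly, $t[B\xi]=t^{-1}[tB\xi]$ has
it with $d=1$.
\end{proof}

\section{Subnormality}
\subsection{The general criterion}\label{general}
\begin{dfn}
A \emph{test polynomial} of $\T$ is a finite sum $P=\sum_{n\in\Z}t^nP_n$ with
$P_n\in[D_n]$ for all $n$. For such $P$ we put
\[
L(P)=\sum_{n\in\Z}\sum_{v\in G_n}m(v)P_n(v,v),
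\]
where $P_n(v,v)$ is the constant value of $P_n$ on $\Omega_v\times\Omega_v$.
\end{dfn}

Test polynomials depend only on the tree. By \eqref{iota},
$L(t^n[f])=\|\iota_nf\|^2$ for $f\in D_n$. So $L(P)$ is always finite, even if
$\Dom(S^2)=\{0\}$. A \emph{semispectral measure} is a weakly $\sigma$-additive
Borel measure with values in the positive operators and total mass $I$.

\begin{thm}\label{main}
If $S$ satisfies \eqref{SA}, then the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is subnormal,
\item[(ii)] $L(P)\ge0$ for every nonnegative test polynomial $P$,
\item[(iii)] there is a semispectral measure $F$ on $\R_+$, acting in
$\ell^2(V)$ and reduced by each $\ell^2(G_n)$, such that
\begin{equation}\label{OCC}
\is{F(\sigma)Sf}{Sf}=\int_\sigma t\,\is{F(\dd t)f}{f},
\quad f\in\EV,\ \sigma\subseteq\R_+\text{ Borel}.
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
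(i)$\Rightarrow$(ii) Let $N$ be a normal extension of $S$ in $\K$ and let $E$
be the spectral measure of $N^*N$. Write a nonnegative test polynomial as a
finite sum $P=\sum_{n,j}\varepsilon_{nj}t^n[f_{nj}]$ with $f_{nj}\in D_n$ and
$\varepsilon_{nj}\in\R$. The real measure
\[
\nu(\sigma)=\sum_{n,j}\varepsilon_{nj}\|E(\sigma)\iota_nf_{nj}\|^2
\]
has total mass $L(P)$. It is enough to show that $\nu([1/k,k])\ge0$ for all
$k\ge2$ and that $\nu(\{0\})\ge0$.

Let $\sigma=[1/k,k]$. The part $N_\sigma$ of $N$ in $E(\sigma)\K$ is bounded,
normal and invertible. By \eqref{Sx} and Lemma \ref{rel}(i), there is a linear
map $J\colon W\to E(\sigma)\K$ with $J\chi_u=N_\sigma^{-g(u)}E(\sigma)x_u$. By
\eqref{iota}, $E(\sigma)\iota_nf=N_\sigma^nJf$ for $f\in D_n$. Hence
\[
\nu(\sigma)=\sum_{n,j}\varepsilon_{nj}\int_\sigma t^n\is{E(\dd t)Jf_{nj}}{Jf_{nj}}.
\]
This is a limit of Riemann sums
$\sum_i\sum_{n,j}\varepsilon_{nj}t_i^n\|E(\sigma_i)Jf_{nj}\|^2$. They are
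nonnegative by \eqref{pos}, applied to $P(t_i)$ and $E(\sigma_i)J$.

Now fix $n$. The range of $N$ is orthogonal to $E(\{0\})\K$. Thus
$E(\{0\})\iota_n$ vanishes on $X_{n-1}$, which equals $D_n\cap\sum_{l<n}X_l$
by Lemma \ref{rel}(ii). It therefore extends to a linear map $J_0$ on $W$ that
vanishes on $D_l$ for all $l<n$. By \eqref{pos},
\[
\sum_{l\ge n}t^l\sum_j\varepsilon_{lj}\|J_0f_{lj}\|^2\ge0,\quad t>0.
\]
Dividing by $t^n$ and letting $t\to0$, we obtain
$\sum_j\varepsilon_{nj}\|E(\{0\})\iota_nf_{nj}\|^2\ge0$. Summation over $n$
gives $\nu(\{0\})\ge0$.

(ii)$\Rightarrow$(iii) Fix an at most countable linear basis of each $D_n$,
and let $D_n^k$ be the span of its first $k$ members. Let $\PP_k$ be the
finite-dimensional real space of all $\sum_{|n|\le k}t^nP_n$ with
$P_n\in[D_n^k]$. A member of $\PP_k$ is nonnegative if and only if all the
functionals $P\mapsto\hat\ell(P(t))$, $t>0$, are nonnegative on it. By (ii)
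and the bipolar theorem, $L|_{\PP_k}$ is a limit of finite sums of such
functionals. Approximating well enough at stage $k$ and polarizing, we find
finite families of points $t_{kj}>0$ and linear functionals $\ell_{kj}$ on $W$
such that the complex measures
\[
M_n^k(f,h)=\sum_jt_{kj}^{\,n}\,\ell_{kj}(f)\overline{\ell_{kj}(h)}\,
\delta_{t_{kj}},\quad f,h\in D_n,
\]
satisfy
\begin{equation}\label{mass}
\lim_{k\to\infty}M_n^k(f,h)(\R_+)=\is{\iota_nf}{\iota_nh},
\quad f,h\in D_n,\ n\in\Z.
\end{equation}
By the Cauchy--Schwarz inequality their total variations are bounded in $k$.
After passing to a diagonal subsequence, each $M_n^k(f,h)$ converges in the
weak$^*$ topology of $C_0(\R_+)^*$ to a measure $M_n(f,h)$. The limit is
sesquilinear in $(f,h)$, and $M_n(f,f)$ is positive with mass at most
$\|\iota_nf\|^2$. As $\iota_nD_n$ is dense in $\ell^2(G_n)$, the formula
\[
\is{F_n(\sigma)\iota_nf}{\iota_nh}=M_n(f,h)(\sigma)
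\]
defines a weakly $\sigma$-additive measure $F_n$ whose values are positive
contractions in $\ell^2(G_n)$.

Let $f\in X_n\subseteq D_n\cap D_{n+1}$. Then
$\dd M^k_{n+1}(f,f)=t\,\dd M^k_n(f,f)$. By \eqref{mass}, the first moments of
the measures $M_n^k(f,f)$ are bounded in $k$. So no mass escapes to infinity,
and $M_n(f,f)(\R_+)=\|\iota_nf\|^2$. Since $\iota_nX_n$ is dense,
$F_n(\R_+)=I$. Testing against compactly supported continuous functions, we
also get $\dd M_{n+1}(f,f)=t\,\dd M_n(f,f)$. Because
$\iota_{n+1}f=S\iota_nf$, the measure $F=\bigoplus_nF_n$ satisfies
\eqref{OCC}.

(iii)$\Rightarrow$(i) Let $E$ be the minimal Naimark dilation of $F$, acting
in $\K\supseteq\ell^2(V)$, and put $B=\int\sqrt t\,E(\dd t)$. By minimality,
the vectors $BE(\sigma)f$ with $f\in\EV$ and $\sigma$ bounded span a dense
subspace of $\K_+=E((0,\infty))\K$. The polarized form of \eqref{OCC} gives
\[
\is{E(\sigma)Sf}{E(\tau)Sh}=\is{BE(\sigma)f}{BE(\tau)h}
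\]
for $f,h\in\EV$ and bounded $\sigma,\tau$. Hence there is a partial isometry
$U$ with initial space $\K_+$ such that $UBE(\sigma)f=E(\sigma)Sf$. It
commutes with $E$, so $UB\subseteq BU$. Thus $UB$ is a closed operator, written
in its polar decomposition, and it is quasinormal. Quasinormal operators are
subnormal by \cite[Theorem 2]{SS2}. Taking $\sigma=\R_+$ in \eqref{OCC} shows
that $\EV\subseteq\Dom(B)$. Letting $\sigma=[0,k]$ increase to $\R_+$, we get
$UBf=Sf$ for $f\in\EV$. Since $\EV$ is a core for $S$, we have $S\subseteq UB$.
\end{proof}

\begin{rem}\label{diag}
Condition \eqref{CC} says exactly that \eqref{OCC} has a diagonal solution,
$F(\sigma)e_u=\mu_u(\sigma)e_u$. So Theorem \ref{main} contains the known
sufficiency of \eqref{CC}. If $S$ is bounded and satisfies \eqref{L} with
representing measures $\mu_u$, then the two sides of \eqref{CC} are compactly
supported measures with the same moments. They coincide, and we recover
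\cite[Theorem 6.1.3]{JJS}.
\end{rem}

The following reduction to rooted trees is known for bounded shifts (cf.\
\cite[Corollary 6.1.4]{JJS}) and for shifts with many $C^\infty$-vectors (cf.\
\cite[Section 5]{BJJS2}).

\begin{cor}
Let $S$ satisfy \eqref{SA} and let $\T$ be rootless. Then $S$ is subnormal if
and only if its restriction to $\ell^2(\Des(u))$ is subnormal for every
$u\in V$.
\end{cor}

\begin{proof}
Necessity is clear. A test polynomial $P$ of $\T$ is built from finitely many
functions $\chi_v$, and all these $v$ lie in some $\Des(u)$. Then $P$ is a
test polynomial of the subtree $\Des(u)$, with the same value of $L$. Now
apply Theorem \ref{main}.
\end{proof}

\subsection{Trees of small branching index}\label{small}
In this section $\T$ has a root and $g(\rt)=0$. If $k_\T\le2$, then $X_n=X_2$
for all $n\ge2$, and the matrices $H_d$, $d\ge0$, have finite entries. Indeed,
let $g(u)\le g(v)$. If $g(v)\ge2$, then the sum defining $H_d(u,v)$ has at most
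one nonzero term. Otherwise it is $0$, $m(v)$ or the sum of $m$ over
$\Chi(v)$.

\begin{thm}\label{two}
Let $S$ satisfy \eqref{SA} on a rooted tree with $k_\T\le2$. Then the
following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is subnormal,
\item[(ii)] the matrices $H_0$, $H_1$ and $H_2$ are positive semidefinite.
\end{enumerate}
In particular, \eqref{HB} implies that $S$ is subnormal.
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) Let $N$ be a normal extension of $S$. Every $x_u$ belongs
to $\Dom(S)$, and to $\Dom^\infty(S)$ if $g(u)\ge2$. So for $d\in\{0,1,2\}$ the
vectors $y_u=(N^*)^{g(u)-d}x_u$, $g(u)\ge d$, are well defined. We claim that
$H_d$ is their Gram matrix. Let $i=g(u)-d\le j=g(v)-d$. If $g(v)\le1$, then
$j\le 1$ and $\is{y_u}{y_v}=\is{S^jx_u}{S^ix_v}=H_d(u,v)$. If $g(v)\ge2$, then
$S^ix_v=x_w$, where $\Chi^i(v)=\{w\}$. The orthogonal projection $\Pi$ onto
$\ell^2(V)$ satisfies $\Pi N^*\subseteq S^*\Pi$, and hence
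\[
\is{y_u}{y_v}=\is{x_u}{N^{*j}x_w}=\is{x_u}{S^{*j}x_w}.
\]
By \eqref{Sx}, this is $m(w)$ if $v\in\Des(u)$ and $0$ otherwise. The claim
follows.

(ii)$\Rightarrow$(i) Let $P$ be a nonnegative test polynomial. Decompose it by
Lemma \ref{sos} with $Y_0=D_0=X_0$ and $Y_1=D_1$, and let $t^{-d}[Q]$ be one
of the terms. For every linear functional $\ell$ on $W$,
\[
t^{-d}|\ell(Q(t))|^2\le\hat\ell(P(t)),\quad t>0.
\]
If $\ell$ vanishes on $X_2$, the right-hand side has degree at most $2$. If
$\ell$ vanishes on $D_2$, it has degree at most $1$. Consequently $q_n\in X_2$
when $2n-d\ge3$, and $q_n\in D_2$ when $2n-d\ge2$. For $d=0$ this gives
$q_1\in D_1\cap D_2=X_1$, by Lemma \ref{rel}(ii). Thus in all three cases
\[
q_d\in D_d\qquad\text{and}\qquad q_n\in X_n\text{ for }n>d.
\]
It follows that each $I_{i+j-d}(q_i\bar q_j)$ converges absolutely, and that
$L(P)$ is the sum of the numbers
\begin{equation}\label{term}
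\sum_{i,j\ge d}I_{i+j-d}(q_i\bar q_j)
\end{equation}
over all terms of the decomposition. Replace $q_d$ by
$\sum_{u\in Z}q_d(u)\chi_u$, where $Z\subseteq G_d$ is finite. Then
\eqref{term} becomes a value of the quadratic form of $H_d$, so it is
nonnegative. As $Z$ increases to $G_d$, these values converge to \eqref{term}.
Hence $L(P)\ge0$, and Theorem \ref{main} applies.

The last assertion follows from \eqref{HBH}.
\end{proof}

Suppose now that $k_\T\le1$. For $v\in G_1$ let $L_v$ be the linear functional
on $\C[t]$ with $L_v(t^n)=\|S^ne_v\|^2$, and put
\[
\theta_v=\sup\big\{2\re L_v(p)-L_v(t|p|^2)\colon p\in\C[t]\big\}\in[0,\infty].
\]
The next result removes boundedness from \cite[Corollary 6.2.2(i)]{JJS}. It
also removes the determinacy and domain assumptions from the corresponding
statement in \cite[Section 4]{BJJS2}, whose construction of a consistent
system we follow.

\begin{thm}\label{one}
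Let $S$ satisfy \eqref{SA} on a rooted tree with $k_\T\le1$. Then the
following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S$ is subnormal,
\item[(ii)] $\{\|S^ne_v\|^2\}_{n=0}^\infty$ is a Stieltjes moment sequence for
every $v\in G_1$, and $\sum_{v\in G_1}\lambda_v^2\theta_v\le1$,
\item[(iii)] $S$ satisfies \eqref{CC}.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii) Let $N$ be a normal extension and $A=N^*N$. For
$v,w\in G_1$ we have $\is{A^ne_v}{e_w}=\delta_{vw}L_v(t^n)$, which gives the
first assertion. For finitely many polynomials $p_v$, $v\in G_1$,
\[
0\le\Big\|e_\rt-\sum_v\lambda_vN^*p_v(A)e_v\Big\|^2
=1-\sum_v\lambda_v^2\big(2\re L_v(p_v)-L_v(t|p_v|^2)\big).
\]
Taking suprema gives the second.

(ii)$\Rightarrow$(iii) Each $\theta_v$ is finite, and
\[
\theta_v|\alpha|^2+2\re\big(\bar\alpha L_v(p)\big)+L_v(t|p|^2)\ge0,
\quad\alpha\in\C,\ p\in\C[t].
\]
So the Hankel matrix of $(\theta_v,L_v(1),L_v(t),\dots)$ is positive
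semidefinite. The same holds for the shifted sequence, and the Stieltjes
theorem supplies a representing measure $\rho_v$ on $\R_+$. Put
$\dd\mu_w=\|S^ne_v\|^{-2}t^{n+1}\dd\rho_v$ if $\Chi^n(v)=\{w\}$, $n\ge0$, and
\[
\mu_\rt=\sum_{v\in G_1}\lambda_v^2\rho_v
+\Big(1-\sum_{v\in G_1}\lambda_v^2\theta_v\Big)\delta_0 .
\]
These are probability measures satisfying \eqref{CC}.

(iii)$\Rightarrow$(i) See Remark \ref{diag}.
\end{proof}

\section{The range of validity of the earlier criteria}\label{limits}
\subsection{Completing weights on $\T_{2,\infty}$}
The rootless tree $\T_{2,\infty}$ of \cite{JJS} consists of a trunk
$\dots,-2,-1,0$ and two infinite paths $(i,1),(i,2),\dots$, $i=1,2$, attached
to $0$. We take $g(0)=0$ and write
\[
c_n=m(n)\quad(n\le0),\qquad
a_n=m(1,n),\quad b_n=m(2,n),\quad c_n=a_n+b_n\quad(n\ge1).
\]
Any choice of positive numbers defines a shift $R$ for which all basis vectors
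are $C^\infty$-vectors. Here $\Omega$ has two points, $D_n=X_n=\C\mathbf 1$ for
$n\le0$, and $D_n=X_n=\C^2$ for $n\ge1$.

For $r\le0<s$ let $\PP[r,s]$ be the space of test polynomials
$\sum_{n=r}^st^nP_n$. The restriction of $L$ to it depends only on
$c_r,\dots,c_0$, $a_1,\dots,a_s$ and $b_1,\dots,b_s$, which we call \emph{data
on $[r,s]$}. A set $\GG$ of nonnegative test polynomials is \emph{admissible}
if it is invariant under multiplication by positive numbers and each
$\GG\cap\PP[r,s]$ is closed. Data on $[r,s]$ are \emph{strictly
$\GG$-positive} if they are positive and $L(P)>0$ for all nonzero
$P\in\GG\cap\PP[r,s]$. The next lemma adapts a familiar device of moment
theory, that of choosing each new moment very large (see, e.g., \cite{Fri}).

\begin{lem}\label{ext}
If $\GG$ is admissible, then any strictly $\GG$-positive data on $[r,s]$
extend to a positive function $m$ on $\T_{2,\infty}$ such that $L\ge0$ on
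$\GG$.
\end{lem}

\begin{proof}
It suffices to extend the data to $[r,s+1]$ and to $[r-1,s]$ preserving strict
$\GG$-positivity, and then to alternate these steps. Put $a_{s+1}=b_{s+1}=K$.
On $\PP[r,s+1]$ we have $L(P)=L_0(P)+K\tr P_{s+1}$, where $L_0$ does not depend
on $K$. Let $\Sigma$ be the compact set of members of $\GG\cap\PP[r,s+1]$ of
norm $1$, in any fixed norm. Letting $t\to\infty$ shows that $P_{s+1}$ is
positive semidefinite for $P\in\Sigma$. If its trace vanishes, then
$P\in\PP[r,s]$ and $L_0(P)>0$. So $\tr P_{s+1}$ is bounded away from zero on
the compact set $\Sigma\cap\{L_0\le0\}$. Hence $L>0$ on $\Sigma$ for large $K$.
The other step is the same, with $c_{r-1}=K$ and $t\to0$.
\end{proof}

We use three sets. The first, $\GG_{\rm sub}$, consists of all nonnegative test
polynomials. The second, $\GG_{\rm L}$, consists of those of the form $p(t)[f]$
with $p$ scalar and $f\in\{\mathbf1,(1,0),(0,1)\}$. Both are clearly
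admissible. The third is
\[
\GG_{\rm HB}=\Big\{t^{-d}[Q(t)]\colon d\in\Z,\
Q=\sum_{n\ge d}t^nq_n\text{ a finite sum},\ q_n\in X_n\Big\}.
\]
Its members are test polynomials because the spaces $X_n$ increase, and
$L(t^{-d}[Q])$ is the quadratic form of $H_d$. Nonnegativity of $L$ on
$\GG_{\rm sub}$, $\GG_{\rm L}$ or $\GG_{\rm HB}$ implies, respectively, that
$R$ is subnormal, satisfies \eqref{L}, or satisfies \eqref{HB}. This follows
from Theorem \ref{main}, the Stieltjes theorem and \eqref{HBH}.

Let $H_d^s$ be the finite submatrix of $H_d$ indexed by the vertices $u$ with
$d\le g(u)\le(s+d)/2$.

\begin{lem}\label{trunc}
The set $\GG_{\rm HB}$ is admissible. If $H_d^s$ is positive definite for
$d=r,\dots,s$, then the data on $[r,s]$ are strictly $\GG_{\rm HB}$-positive.
If in addition $r=-1$, they are strictly $\GG_{\rm sub}$-positive.
\end{lem}

\begin{proof}
Let $t^{-d}[Q]\in\GG_{\rm HB}$ be nonzero. If $q_d=0$, the pair $(d,Q)$ may be
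replaced by $(d+2,tQ)$, and after finitely many such steps $q_d\ne0$.
Therefore $\GG_{\rm HB}\cap\PP[r,s]$ consists of the polynomials $t^{-d}[Q]$
with $r\le d\le s$ and $Q=\sum_{d\le n\le(s+d)/2}t^nq_n$. For fixed $d$, the
map $Q\mapsto t^{-d}[Q]$ on this finite-dimensional space is continuous,
homogeneous of degree $2$ and vanishes only at $0$. So its range is closed.
This proves the first two assertions.

Let $P\in\PP[-1,s]$ be nonnegative. Lemma \ref{sos}, applied to $tP$ with
$Y_0=Y_1=\C\mathbf1$, represents $P$ as a sum of terms $t^{-(d-1)}[t^{-1}Q]$.
They belong to $\GG_{\rm HB}$. Being dominated by $P$ on $(0,\infty)$, they
also belong to $\PP[-1,s]$. This proves the last assertion.
\end{proof}

\subsection{Passing to an arbitrary tree}
\begin{lem}\label{transfer}
Let $R$ be a shift on $\T_{2,\infty}$ as above, and let $\varepsilon>0$. Let
$\T$ be a countable leafless directed tree with a branching vertex $\omega$,
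and let $v_1\in\Chi(\omega)$. Then there is a shift $S$ on $\T$ with positive
weights and $\EV\subseteq\Dom^\infty(S)$ such that:
\begin{enumerate}
\item[(i)] $\|S^nx_{v_1}\|^2=a_{n+1}$ for all $n\in\Z_+$,
\item[(ii)] $\|S^nx_{\pa^j(\omega)}\|^2\le(1+\varepsilon)c_{n-j}$ for all
$n,j\in\Z_+$ for which $\pa^j(\omega)$ exists,
\item[(iii)] each of the properties \eqref{L}, \eqref{HB} and subnormality
passes from $R$ to $S$.
\end{enumerate}
\end{lem}

\begin{proof}
Normalize $g$ on $\T$ by $g(\omega)=0$. Choose nonempty half-open intervals
$\Delta_u\subseteq[0,1+\varepsilon)$, $u\in V$, so that
\begin{itemize}
\item $\Delta_\omega=\Delta_{v_1}=[0,1)$, and the intervals of the other
children of $\omega$ partition $[0,1)$,
\item for $u\ne\omega$, the intervals of the children of $u$ partition
$\Delta_u$.
\end{itemize}
To do so, first go up through the vertices $\pa^j(\omega)$, $j\ge1$, and
lengthen the interval to the right by $2^{-j}\varepsilon$ whenever
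$\pa^j(\omega)$ is branching. Share the added piece among its other children,
and then subdivide downwards.

Denote the vectors $x_{(1,n)}$, $x_{(2,n)}$ ($n\ge1$) and $x_n$ ($n\le0$) of
$\T_{2,\infty}$ by $z_n^a$, $z_n^b$ and $z_n^c$, and put $z^c_n=z^a_n+z^b_n$
for $n\ge1$. Then $R$ raises the lower index of each of these vectors by one.
Give $u\in V$ the type $\tau(u)=a$ if $u\in\Des(v_1)$, the type $b$ if $u$
descends from another child of $\omega$ (or is one), and the type $c$
otherwise. In $\ell^2(\T_{2,\infty})\otimes L^2(\R)$ put
\[
y_u=z^{\tau(u)}_{g(u)}\otimes\mathbf 1_{\Delta_u},\qquad m(u)=\|y_u\|^2 .
\]
Two distinct vertices of one generation have disjoint intervals, or else have
the types $a$ and $b$. Hence the vectors $y_u$ are pairwise orthogonal, and
$Ux_u=y_u$ defines an isometry on $\ell^2(V)$. Induction on $n$ gives
\[
\sum_{v\in\Chi^n(u)}y_v=z^{\tau(u)}_{g(u)+n}\otimes\mathbf 1_{\Delta_u},
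\quad u\in V,\ n\in\Z_+.
\]
So $m$ defines a shift $S$ with $\EV\subseteq\Dom^\infty(S)$, and
$US^nf=(R^n\otimes I)Uf$ for $f\in\EV$. This yields (i), (ii) and the
statement about \eqref{L}. Finitely many vectors $Uf_i$, $f_i\in\EV$, can be
written as finite sums $\sum_kf_{ik}\otimes\varphi_k$ with orthonormal
$\varphi_k$ and finitely supported $f_{ik}$. Hence \eqref{HB} passes to $S$.
Finally, if $N$ is a normal extension of $R$, then the normal operator
$N\otimes I$ agrees with $USU^*$ on the core $U\EV$. So $S$ is subnormal.
\end{proof}

\subsection{Examples}
Below, $\T$ is an arbitrary countable leafless directed tree with the stated
branching index, and Lemma \ref{transfer} is used with $\varepsilon=1/100$.

\begin{exa}\label{ex1}
\emph{If $k_\T\ge1$, then some shift on $\T$ with positive weights satisfies
\eqref{L} and is not hyponormal.} Take the following data on $[0,2]$:
\[
c_0=\tfrac12,\qquad a_1=a_2=1,\qquad b_1=1,\qquad b_2=8.
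\]
Then $c_1=2$, $c_2=9$ and $c_0c_2>c_1^2$. Let
$p(t)[f]\in\GG_{\rm L}\cap\PP[0,2]$. If $f=\mathbf1$, then
$p=(\alpha-\beta t)^2+\gamma t$ with $\alpha,\beta,\gamma\ge0$. Otherwise
$p=\alpha t+\beta t^2$ with $\alpha,\beta\ge0$. So the data are strictly
$\GG_{\rm L}$-positive. Lemmas \ref{ext} and \ref{transfer} give a shift $S$
on $\T$ which satisfies \eqref{L}, while
\[
\|S^*e_{v_1}\|^2=\frac{m(v_1)}{m(\omega)}\ge\frac2{1+\varepsilon}
>1=\|Se_{v_1}\|^2 .
\]
\end{exa}

\begin{exa}\label{ex2}
\emph{If $k_\T\ge2$, then some subnormal shift on $\T$ with positive weights
and $\EV\subseteq\Dom^\infty(S)$ does not satisfy \eqref{CC}.} Take the
following data on $[-1,2]$:
\[
c_{-1}=\tfrac12,\qquad c_0=2,\qquad a_1=a_2=1,\qquad b_1=8,\qquad b_2=128.
\]
The matrices
\[
H_{-1}^2=\begin{pmatrix}\frac12&2\\2&9\end{pmatrix},\qquad
H_0^2=\begin{pmatrix}2&1&8\\1&1&0\\8&0&128\end{pmatrix},
\]
$H_1^2=\diag(1,8)$ and $H_2^2=\diag(1,128)$ are positive definite. By Lemma
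\ref{trunc}, the data are strictly $\GG_{\rm sub}$-positive. Choose a
branching vertex $\omega$ of $\T$ which has a parent $u$. Lemmas \ref{ext} and
\ref{transfer} give a subnormal shift $S$ on $\T$ with
\[
\|Se_{v_1}\|^2=1,\qquad
\lambda_{v_1}^2\lambda_\omega^2=\frac{m(v_1)}{m(u)}\ge\frac2{1+\varepsilon}>1.
\]
Suppose that \eqref{CC} holds. Using it at $u$ and at $\omega$, we get
$t^2\dd\mu_u\ge\lambda_{v_1}^2\lambda_\omega^2\,\dd\mu_{v_1}$. In particular
$\mu_{v_1}(\{0\})=0$. Using it at $v_1$, we get $\int t\,\dd\mu_{v_1}=1$.
Jensen's inequality now leads to the contradiction
\[
1\ge\mu_u((0,\infty))
\ge\lambda_{v_1}^2\lambda_\omega^2\int t^{-2}\,\dd\mu_{v_1}
\ge\lambda_{v_1}^2\lambda_\omega^2>1 .
\]
\end{exa}

The last example needs an inequality which is not a consequence of
\eqref{HB}. It comes from a positive matrix polynomial with determinant $1$.
The idea of looking among such matrices was suggested by Parimala's unimodular
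forms over the real plane \cite{Par}.

\begin{lem}\label{ineq}
If $A$ is subnormal, $f\in\Dom(A^3)$ and $h\in\Dom(A^2)$, then
\[
|\is{A^3f}{h}|^2\le\big(\|f\|^2+\|Af\|^2\big)
\big(\|h\|^2-\|Ah\|^2+\|A^2h\|^2\big).
\]
\end{lem}

\begin{proof}
We may assume that $A$ is normal. The functions $\varphi(z)=(1+|z|^2)^{1/2}$
and $\psi(z)=(1-|z|^2+|z|^4)^{1/2}$ satisfy $(\varphi\psi)^2=1+|z|^6$. Thus
$\eta=z^3/(\varphi\psi)$ is bounded by $1$, and
$\is{A^3f}{h}=\is{\eta(A)\varphi(A)f}{\psi(A)h}$. Apply the Cauchy--Schwarz
inequality.
\end{proof}

\begin{exa}\label{ex3}
\emph{If $k_\T\ge3$, then some shift on $\T$ with positive weights satisfies
\eqref{HB} and is not subnormal.} We construct data on $[-2,3]$, starting from
\[
c_{-2}=1,\qquad c_{-1}=11,\qquad a_1=50,\qquad a_2=100,\qquad a_3=250.
\]
Note that $a_3c_{-1}>a_1^2$ and $a_1a_3>a_2^2$. With a suitable ordering of
the vertices,
\begin{gather*}
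H_{-2}^3=\begin{pmatrix}c_{-2}&c_{-1}&c_0\\c_{-1}&c_0&c_1\\c_0&c_1&c_2\end{pmatrix},
\qquad
H_{-1}^3=\begin{pmatrix}a_3&a_1&a_2&0\\a_1&c_{-1}&c_0&b_1\\
a_2&c_0&c_1&b_2\\0&b_1&b_2&b_3\end{pmatrix},\\
H_0^3=\begin{pmatrix}a_2&a_1&0\\a_1&c_0&b_1\\0&b_1&b_2\end{pmatrix},
\qquad
H_1^3=\begin{pmatrix}a_1&a_2\\a_2&a_3\end{pmatrix}\oplus
\begin{pmatrix}b_1&b_2\\b_2&b_3\end{pmatrix},
\end{gather*}
while $H_2^3=\diag(a_2,b_2)$ and $H_3^3=\diag(a_3,b_3)$. Recall that
$c_1=a_1+b_1$ and $c_2=a_2+b_2$. We make all leading principal minors positive
by choosing the remaining numbers large, in the following order:
\begin{itemize}
\item $c_0$, for the minors of order $2$ of $H_{-2}^3$ and $H_0^3$,
\item $b_1$, for the minor of order $3$ of $H_{-1}^3$,
\item $b_2$, for the determinants of $H_{-2}^3$ and $H_0^3$,
\item $b_3$, for the determinants of $H_{-1}^3$ and $H_1^3$.
\end{itemize}
In each of these minors the number being chosen occurs only in the last
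diagonal entry, and the preceding minor is already positive. By Lemma
\ref{trunc}, the data are strictly $\GG_{\rm HB}$-positive.

Choose a branching vertex $\omega$ of $\T$ for which $u=\pa^2(\omega)$ exists.
Lemmas \ref{ext} and \ref{transfer} give a shift $S$ on $\T$ satisfying
\eqref{HB}. For $f=x_u$ and $h=x_{v_1}$, the left-hand side in Lemma
\ref{ineq} is $a_1^2=2500$. The right-hand side is at most
\[
(1+\varepsilon)(c_{-2}+c_{-1})(a_1-a_2+a_3)=2424.
\]
Hence $S$ is not subnormal.
\end{exa}

\subsection{The classification}
\begin{thm}\label{class}
Let $\T$ be a countable leafless directed tree, and consider densely defined
weighted shifts on $\T$ with nonzero weights.
\begin{enumerate}
\item[(i)] All such shifts satisfying \eqref{L} are subnormal if and only if
$k_\T=0$.
\item[(ii)] All such subnormal shifts satisfy \eqref{CC} if and only if
$k_\T\le1$.
\item[(iii)] All such shifts satisfying \eqref{HB} are subnormal if and only
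if $k_\T\le2$.
\end{enumerate}
\end{thm}

\begin{proof}
The ``only if'' parts are Examples \ref{ex1}, \ref{ex2} and \ref{ex3}. For the
``if'' parts we may take the weights positive, because the unitary in
\cite[Theorem 3.2.1]{JJS} is diagonal.

Suppose that $k_\T=0$, so that $\T$ is $\Z_+$ or $\Z$ and $\Omega$ is a point.
This case is known (cf.\ \cite{SS2,BJJS2}), and is quickly recovered. A
nonnegative test polynomial is $t^np(t)$, where $n$ is a vertex and $p$ is a
polynomial nonnegative on $\R_+$. Under \eqref{L}, the value of $L$ at it is
$m(n)$ times the integral of $p$ against a representing measure of
$\{\|S^je_n\|^2\}_{j=0}^\infty$. So $S$ is subnormal by Theorem \ref{main}.
Condition \eqref{HB} implies \eqref{L}, because $H_d$ is the Hankel matrix of
$\{m(d+j)\}_{j=0}^\infty$. If $S$ is subnormal, then each generation has one
vertex, so the measure $F$ in Theorem \ref{main}(iii) is diagonal and
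\eqref{CC} holds.

If $1\le k_\T\le2$, then $\T$ has a root. The remaining assertions follow from
Theorems \ref{one} and \ref{two}.
\end{proof}

We finish with composition operators $C_\phi f=f\circ\phi$ in $L^2(X,m)$,
where $X$ is countable, all point masses are positive and finite, and
$\phi\colon X\to X$ is onto. In this setting the consistency condition of
\cite{BJJS3} asks for Borel probability measures $\{\mu_x\}_{x\in X}$ on
$\R_+$ such that
\begin{equation}\label{CCphi}
\frac1{m(x)}\sum_{y\in\phi^{-1}(\{x\})}m(y)\mu_y(\sigma)
=\int_\sigma t\,\dd\mu_x(t)
\end{equation}
for all $x\in X$ and all Borel sets $\sigma$ (cf.\ \cite[(1.14)]{BJJS6}).

\begin{cor}\label{comp}
There is an injective subnormal composition operator $C_\phi$ over a discrete
measure space such that each point has one or two preimages under $\phi$,
$\Dom^\infty(C_\phi)$ is dense, and \eqref{CCphi} has no solution.
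\end{cor}

\begin{proof}
Let $S$ and $m$ be given by Example \ref{ex2} for $\T=\T_{2,\infty}$. Put
$X=V$ and $\phi=\pa$. As in \cite[Lemma 4.3.1]{JJS2}, the unitary
$f\mapsto\sum_vf(v)x_v$ from $L^2(X,m)$ onto $\ell^2(V)$ carries $C_\phi$ to
$S$. Since $\lambda_v^2=m(v)/m(\pa(v))$, condition \eqref{CCphi} coincides
with \eqref{CC}.
\end{proof}

\end{document}
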